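\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Every smooth projective variety is birational to a generalized
complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every smooth complex projective variety has a smooth birational
model which is cut out of a product of projective spaces by one equation at a
time, with all intermediate varieties smooth, if one may pass to a connected
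component after each cut.
\end{abstract}


\section{Introduction}

Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL} observed that the notion of
a complete intersection in a product of projective spaces can be enlarged.
If the equations are imposed one after another, then each of them needs to be
regular only on the variety defined by the previous ones.
They called the resulting varieties generalized complete intersections and
found new Calabi-Yau manifolds among them.
Further examples and a cohomological description of the equations were given
in \cite{BH} and \cite{GG}.
In this paper we determine which birational classes occur.

Ordinary complete intersections are very special.
If the equations are ample, then the Lefschetz theorem governs their topology.
Even without ampleness, many varieties are not birational to a component of a
smooth one (Proposition~\ref{ordinary}).
One might expect some such restriction to survive for generalized complete
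intersections, at least when every stage is required to be smooth.
We show that none does.

Let $P = \bP^{n_1} \times \dots \times \bP^{n_l}$.
We call a subvariety $Y \subset P$ a {\it generalized complete intersection}
if there are smooth connected subvarieties
\[
P = P_0 \supset P_1 \supset \dots \supset P_c = Y,
\]
line bundles $L_i$ on $P$ and non-zero sections
$s_i \in H^0(P_{i-1}, L_i \vert_{P_{i-1}})$ such that the zero scheme of $s_i$
is smooth and has $P_i$ as a connected component.
Thus smoothness at every stage, and the choice of a component, are part of our
definition.
A line bundle on $Y$ is {\it ambient} if it is the restriction of a line
bundle on $P$.

\begin{Thm}\label{main}
Let $X$ be a smooth projective variety over $\mathbb{C}$.
Then there exist a generalized complete intersection $Y$ in a product of
projective spaces and a birational morphism
\[
f: Y \to X.
\]
Given finitely many line bundles on $X$, one can choose $f$ so that their
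pull-backs are ambient.
\end{Thm}

The morphism $f$ cannot be an isomorphism in general (Remark~\ref{K3}).
We have no control of the canonical class of $Y$, so the theorem does not
classify the Calabi-Yau manifolds which are themselves generalized complete
intersections.

The closest earlier result that we know is the resolution theorem of Koll\'ar
and Voisin \cite{KV}.
For smooth projective varieties $Z \subset W$ with $\dim Z < \frac14 \dim W$,
they turn $Z$ into a component of the smooth zero scheme of a regular section
of a vector bundle, by blowing up centers of the same kind.
From their work we take the plan of an induction on $\dim Z$, in which the
defects of general equations of $Z$ are removed by blowing up centers of
smaller dimension.
The use of general equations and residual intersections goes back to Hironaka
\cite{Hironaka}, and the splitting of bundles on a blow-up to Kleiman
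\cite{Kleiman}.
The vector bundles in \cite{KV} are arbitrary.
Our task is to manage with line bundles alone, and moreover with those which
come from a product of projective spaces.

The transversality statements which we need are collected in \S 2.
In \S 3 we show that the projectivization of an extension of two ambient line
bundles becomes a generalized complete intersection after a general blow-up of
the base (Lemma~\ref{extension}).
This is used twice.
It makes the connected components of an ambient divisor ambient
(Corollary~\ref{separate}), and through Serre's construction it lets us blow up
in \S 4 a subvariety given by a chain of equations.
The induction on the dimension is carried out in \S 5.
We draw consequences and discuss the limits of the theorem in \S 6.

All schemes are of finite type over $\mathbb{C}$, and varieties are
irreducible.
We write $\bP(V)$ for the bundle of one-dimensional quotients of $V$, and we
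often use the same letter for a bundle and its pull-backs.


\section{Transversality}

We shall repeatedly replace a variety by a blow-up, and have to make sure that
finitely many smooth schemes lying over it stay smooth.

Let $W$ be a smooth projective variety.
A {\it test} of $W$ is a morphism $t: T \to W$ from a smooth projective scheme,
not necessarily connected.
A smooth closed subscheme is regarded as a test by its inclusion.
A test $t$ is {\it transversal} to a smooth closed subscheme $S \subset W$ of
pure codimension $r$ if the scheme $t^{-1}(S)$ is smooth of pure codimension
$r$ in $T$.
The empty scheme is allowed here and below.

Let $g: W' \to W$ be a birational morphism of smooth projective varieties.
We say that $g$ is {\it adapted} to $t$ if $T' = T \times_W W'$ is smooth and
$T' \to T$ is birational, that is, bijective on the sets of components and
birational on each of them.
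We then call $T' \to W'$ the {\it induced test}.

We use the following facts without further mention.

(1) If $t$ is transversal to $S$ and $r \ge 1$, then
\[
T \times_W \Bl_S W = \Bl_{t^{-1}(S)} T,
\]
because a regular sequence defining $S$ pulls back to a regular sequence.
Hence the blow-up is adapted to $t$.

(2) If $g$ is adapted to $S$, then $g$ is transversal to $S$.
If $g$ is adapted to $t$, and $g': W'' \to W'$ is adapted to the induced test,
then $gg'$ is adapted to $t$.

(3) Let $V$ be a bundle of rank $r$ on a smooth scheme which is generated by a
finite dimensional space of sections.
Then the zero scheme of a general member of this space is smooth of pure
codimension $r$, and finitely many given tests are transversal to it.
This is Bertini's theorem for $V$ and for its pull-backs.

A {\it chain} of length $c$ in $W$ is a sequence of smooth closed subschemes
\[
W = S^0 \supset S^1 \supset \dots \supset S^c
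\]
each of which is a divisor in the preceding one.
The members need not be connected.
For $1 \le j \le c$, let $W_j$ be the blow-up of $W$ along the product of ideals
$I_{S^1} \cdots I_{S^j}$, and let $F_j \subset W_j$ be the inverse image scheme
of $S^j$.
We call $W_c$ the {\it blow-up of the chain}.

\begin{Lem}\label{chain}
(1) The variety $W_j$ is smooth, and $F_j$ is a divisor which is smooth over
$S^j$.
For $j \ge 2$, the inverse image $C_j$ of $S^j$ in $W_{j-1}$ is a smooth divisor
in $F_{j-1}$, and $W_j = \Bl_{C_j} W_{j-1}$ with exceptional divisor $F_j$.

(2) If a test is transversal to all the $S^j$, then $W_c \to W$ is adapted to
it.
\end{Lem}

\begin{proof}
(1) We have $W_1 = W$ and $F_1 = S^1$.
If $F_{j-1} \to S^{j-1}$ is smooth, then $C_j$ is a divisor in $F_{j-1}$ which
is smooth over $S^j$.
The blow-up of a product of ideals is obtained by blowing up the factors in
turn.
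Hence $W_j = \Bl_{C_j} W_{j-1}$, and $F_j$ is a $\bP^1$-bundle over $C_j$.

(2) The $t^{-1}(S^j)$ form a chain in each component of $T$.
Let $T_j$ be the corresponding blow-ups, and assume that
$T \times_W W_{j-1} = T_{j-1}$.
By (1) applied to $T$, the morphism $T_{j-1} \to W_{j-1}$ is transversal to
$C_j$.
Hence $T \times_W W_j = T_j$.
\end{proof}


\section{Projective bundles}

A generalized complete intersection is always taken together with its embedding
into a product of projective spaces, since the group of ambient line bundles
depends on the embedding.
This group contains an ample line bundle.
A divisor is called ambient if its line bundle is.

Let $Y$ be a generalized complete intersection.
By definition, so are $Y \times \bP^N$ and every connected component of a smooth
ambient divisor on $Y$.
We call a vector bundle on $Y$ {\it filtered} if it has a filtration by
subbundles whose successive quotients are ambient line bundles.

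\begin{Lem}\label{filtered}
Let $\cO_Y^{N+1} \to V$ be a surjection onto a non-zero vector bundle whose
kernel $K$ is filtered.
Then $\bP(V) \subset Y \times \bP^N$ is a generalized complete intersection.
\end{Lem}

\begin{proof}
Let $0 = K_0 \subset K_1 \subset \dots \subset K$ be the filtration.
The smooth variety $\bP(\cO_Y^{N+1}/K_i)$ is the zero scheme in
$\bP(\cO_Y^{N+1}/K_{i-1})$ of the natural homomorphism
$K_i/K_{i-1} \to \cO(1)$, which is a section of an ambient line bundle.
\end{proof}

\begin{Expl}[cf. \cite{BH}]
Let $Y = \bP^1$ and $V = \cO(k) \oplus \cO$ with $k > 0$.
The surjection $\cO^3 \to V$ given by $x_0^k$, $x_1^k$ and $1$ realizes the
Hirzebruch surface $\bP(V)$ as the hypersurface $x_0^ky_1 = x_1^ky_0$ in
$\bP^1 \times \bP^2$.
Its negative section is cut out by the section
\[
y_0/x_0^k = y_1/x_1^k
\]
of $\cO(-k,1)$, which does not extend to $\bP^1 \times \bP^2$.
\end{Expl}

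A {\it modification} of $Y$ is a birational morphism $\hat Y \to Y$ from a
generalized complete intersection under which ambient line bundles pull back to
ambient line bundles.

\begin{Lem}\label{split}
Let $A$ be a globally generated ambient line bundle on $Y$, let
$m = \dim Y + 1$, and let finitely many tests of $Y$ be given.
Then there are a modification $\hat Y \to Y$ adapted to the tests and a
surjection $\cO_Y^m \to A$ whose kernel becomes filtered on $\hat Y$.
\end{Lem}

\begin{proof}
Take general sections $a_1, \dots, a_m$ of $A$.
The subschemes $S^j = \{a_1 = \dots = a_j = 0\}$ form a chain with
$S^m = \emptyset$, and the tests are transversal to its members.
We use the notation of Lemma~\ref{chain} for this chain.
On $W_j$, the sections $a_1, \dots, a_j$ give an exact sequence of vector bundles
\[
0 \to K_j \to \cO^j \to Q_j \to 0, \qquad Q_j = A(-F_j).
\]
We show by induction that $W_j$ has a structure of a modification of $Y$ for
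which $Q_j$ is ambient and $K_j$ is filtered.
This holds for $j = 1$, since $Q_1 \cong \cO$ and $K_1 = 0$.

Assume it for $j-1$.
The surjection $\cO^j \to Q_{j-1} \oplus \cO$ has kernel $K_{j-1}$.
By Lemma~\ref{filtered},
\[
\bP(Q_{j-1} \oplus \cO) \subset W_{j-1} \times \bP^{j-1}
\]
is a generalized complete intersection.
The center $C_j$ is cut out of $F_{j-1}$ by $a_j$, so we have the Koszul
sequence
\[
0 \to Q_{j-1} \otimes A^{-1} \to Q_{j-1} \oplus \cO \to I_{C_j} \otimes A \to 0.
\]
It identifies the smooth variety $W_j$ with the zero scheme of
$Q_{j-1} \otimes A^{-1} \to \cO(1)$ in $\bP(Q_{j-1} \oplus \cO)$, and $Q_j$ with
the restriction of $\cO(1)$.
Thus $W_j$ is a modification of $Y$ and $Q_j$ is ambient.
On $W_j$, the quotient $K_j/K_{j-1}$ is the kernel of the surjection
$Q_{j-1} \oplus \cO \to Q_j$.
This is the ambient line bundle $Q_{j-1} \otimes Q_j^{-1}$, hence $K_j$ is
filtered.

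We put $\hat Y = W_m$.
We have $Q_m = A$, and $\hat Y$ is adapted to the tests by
Lemma~\ref{chain}~(2).
\end{proof}

\begin{Lem}\label{extension}
Let $0 \to L \to V \to M \to 0$ be an extension of ambient line bundles on $Y$,
and let finitely many tests of $Y$ be given.
Then there is a modification $b: \hat Y \to Y$ adapted to the tests such that
$\bP(b^*V)$ is a generalized complete intersection on which $\cO(1)$ and the
pull-backs of the ambient line bundles on $Y$ are ambient.
\end{Lem}

\begin{proof}
The assertion is unchanged if we twist $V$ by an ambient line bundle.
So we may assume that $L$ and $M$ are globally generated and $H^1(Y,L) = 0$.
We apply Lemma~\ref{split} to $L$, and then to the pull-back of $M$ with the
induced tests.
We obtain a modification $b$ adapted to the tests, and surjections
$\cO^m \to b^*L$ and $\cO^m \to b^*M$ with filtered kernels $K_L$ and $K_M$.

Sections of $b^*M$ come from $Y$, hence they lift to $b^*V$.
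Thus we get a surjection $\cO^{2m} \to b^*V$ whose kernel is an extension of
$K_M$ by $K_L$.
Lemma~\ref{filtered} applies to it.
\end{proof}

\begin{Cor}\label{separate}
Let $F'$ and $F''$ be disjoint effective divisors on $Y$ whose sum is ambient,
and let finitely many tests of $Y$ be given.
Then there is a modification of $Y$ adapted to the tests on which the pull-back
of $F'$ is ambient.
\end{Cor}

\begin{proof}
Since $F'$ and $F''$ are disjoint, the bundle $V = \cO(-F') \oplus \cO(-F'')$
fits into an exact sequence
\[
0 \to \cO(-F'-F'') \to V \to \cO \to 0.
\]
Take $b: \hat Y \to Y$ as in Lemma~\ref{extension}.
The homomorphisms from the two summands of $b^*V$ to $\cO(1)$ vanish along two
disjoint sections of $\bP(b^*V) \to \hat Y$.
Their product is a section of the ambient line bundle
$\cO(2) \otimes \cO(F'+F'')$.
Therefore each of the two sections is a generalized complete intersection
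isomorphic to $\hat Y$.
On one of them $\cO(1)$ restricts to $b^*\cO(-F')$, and this is the required
modification.
\end{proof}


\section{Blow-ups of chains}

Let $Y$ be a generalized complete intersection, $W \to Y$ a birational morphism
from a smooth projective variety, and $F$ a divisor on $W$.
A {\it model} of $(W,F)$ is a birational morphism $Y' \to W$ such that
$Y' \to Y$ is a modification and the pull-back of $F$ to $Y'$ is ambient.
A chain in $Y$ is called {\it ambient} if each $S^j$ is the zero scheme of a
section of $N_j \vert_{S^{j-1}}$ for some ambient line bundle $N_j$ on $Y$.

We begin with chains of length $2$.

\begin{Lem}\label{codim2}
Let $Y \supset D \supset Z$ be an ambient chain, $B = \Bl_Z Y$, and $E$ the
exceptional divisor.
Then $(B,E)$ has a model adapted to any finitely many given tests of $B$.
\end{Lem}

\begin{proof}
Let $N$ be an ambient line bundle with $N \vert_D \cong \cO_D(Z)$.
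There is an exact sequence
\[
0 \to \cO(-D) \to I_Z \to N^{-1} \vert_D \to 0.
\]
As in Serre's construction, let $V$ be the fiber product of $I_Z$ and $N^{-1}$
over $N^{-1} \vert_D$.
Its two projections give exact sequences
\[
\begin{split}
&0 \to \cO(-D) \to V \to N^{-1} \to 0, \\
&0 \to N^{-1}(-D) \to V \to I_Z \to 0.
\end{split}
\]
By the first, $V$ is an extension of ambient line bundles.
By the second, $B$ is the zero scheme of $N^{-1}(-D) \to \cO(1)$ in $\bP(V)$,
and $\cO(1) \vert_B = \cO(-E)$.

We apply Lemma~\ref{extension} with the test $B \to Y$ and the composites
$T \to B \to Y$ of the given tests.
Then $Y' = B \times_Y \hat Y$ is smooth and birational to $B$, and it is an
ambient divisor in $\bP(b^*V)$.
So it is a model of $(B,E)$.
It is adapted to the tests, since $T \times_B Y' = T \times_Y \hat Y$.
\end{proof}

\begin{Lem}\label{chainmodel}
Let $W_c$ be the blow-up of an ambient chain of length $c \ge 1$ in $Y$, and let
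$F'$ be a union of connected components of $F_c$.
Then $(W_c,F')$ has a model adapted to any finitely many given tests of $W_c$.
\end{Lem}

\begin{proof}
We first treat $F' = F_c$ by induction on $c$.
If $c = 1$, then the identity of $Y$ is a model.
Let $c \ge 2$.
Take a model $Y' \to W_{c-1}$ of $(W_{c-1},F_{c-1})$ adapted to $F_{c-1}$, to
$C_c$, and to the composites $T \to W_c \to W_{c-1}$ of the tests.
The inverse images $D$ and $Z$ of $F_{c-1}$ and $C_c$ form an ambient chain in
$Y'$, because $C_c$ is cut out of $F_{c-1}$ by a section of the pull-back of
$N_c$.
We have
\[
\Bl_Z Y' = W_c \times_{W_{c-1}} Y'.
\]
This variety is birational over $W_c$ and adapted to the tests, and its
exceptional divisor over $Y'$ is the pull-back of $F_c$.
We apply Lemma~\ref{codim2} to it with the induced tests.

For general $F'$, take a model of $(W_c,F_c)$ adapted to the tests, and apply
Corollary~\ref{separate} to the pull-backs of $F'$ and $F_c - F'$.
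\end{proof}


\section{Proof of Theorem~\ref{main}}

The statement which goes through the induction concerns the blow-up along a
subvariety, rather than the subvariety itself.

\begin{Prop}\label{blowup}
Let $Y$ be a generalized complete intersection, and $Z \subset Y$ a smooth closed
subscheme of pure dimension $n$ and codimension $c \ge 1$.
Let $B = \Bl_Z Y$, and let $E \subset B$ be the inverse image of $Z$.
Then $(B,E)$ has a model adapted to any finitely many given tests of $B$ which
are transversal to $E$.
\end{Prop}

The proposition is trivial if $Z$ is empty.
We prove it in Steps 1 to 5, assuming it for centers of dimension less than $n$
in all generalized complete intersections.
Theorem~\ref{main} is deduced in Step 6.

\subsection{Step 1}

We describe the chain to be constructed.

Let $S^0 \supset \dots \supset S^j$ be a chain in $Y$ whose last member contains
$Z$.
We denote by $S_B^k$ the closure of $S^k \setminus Z$ in $B$.
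In local coordinates one sees that
\begin{equation}\label{strict}
I_{S^k} \cdot \cO_B = \cO_B(-E) \cdot I_{S_B^k},
\end{equation}
that the $S_B^k$ form a chain in $B$, and that they are transversal to $E$.
If $k < c$, then $S_B^k \cap E$ is a projective bundle over $Z$.
If $k = c$, then $Z$ is a union of components of $S^c$, and $S_B^c \cap E$ is
empty.
We call the subschemes $S_B^k$ and $S_B^k \cap E$ for $0 \le k \le j$ the
{\it strata} of the chain.

\begin{Lem}\label{straighten}
For each $j$ with $0 \le j \le c$, there are a modification $Y_j \to Y$, a smooth
closed subscheme $Z_j \subset Y_j$ which is mapped birationally onto $Z$, and an
ambient chain of length $j$ in $Y_j$ whose last member contains $Z_j$, with the
following properties.
Let $B_j = \Bl_{Z_j} Y_j$, and let $E_j \subset B_j$ be the inverse image of
$Z_j$.

(1) The birational map $B_j \to B$ is a morphism adapted to the given tests.

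(2) The pull-back of $\cO(E)$ to $B_j$ differs from $\cO(E_j)$ by the pull-back
of an ambient line bundle on $Y_j$.

(3) The induced tests of $B_j$ are transversal to all the strata.
\end{Lem}

For $j = 0$ we take $Y_0 = Y$ and $Z_0 = Z$.
We pass from $j < c$ to $j+1$ in Steps 2 to 4.
Properties (1) and (2) are compatible with composition.
So during these steps we write $Y$, $Z$, $B$, $E$ in place of $Y_j$, $Z_j$,
$B_j$, $E_j$, we write $t: T \to B$ for any of the induced tests, and we denote
the chain by $S^0 \supset \dots \supset S^j$.

\subsection{Step 2}

We choose one more equation of $Z$ and resolve its singularities.

Let $r = c - j \ge 1$ be the codimension of $Z$ in $S^j$, and let $J$ be the ideal
of $Z$ in $S^j$.
Take an ambient line bundle $A$ such that $J \otimes A$ is globally generated,
and a general section $h \in H^0(S^j, J \otimes A)$.
It has three zero schemes:
\[
\begin{split}
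H \subset S^j, &\quad \text{as a section of } A, \\
C \subset Z, &\quad \text{as a section of } J/J^2 \otimes A, \\
H_B \subset S_B^j, &\quad \text{as a section of } A(-E).
\end{split}
\]
By Bertini's theorem we have the following.

(a) $H$ is a divisor in $S^j$ which is smooth outside $C$.

(b) $C$ is smooth of pure codimension $r$ in $Z$, and the morphisms
$t^{-1}(S_B^k \cap E) \to Z$ for $0 \le k \le j$ are transversal to $C$.

(c) $H_B$ is a smooth divisor in $S_B^j$ transversal to $E$, and the tests are
transversal to $H_B$ and to $H_B \cap E$.

In (b) and (c) we use property (3).
It follows from (c) that $H_B$ is the closure of $H \setminus Z$.

Near a point of $C$, let $x_1, \dots, x_r$ generate $J$, and write
\begin{equation}\label{quadric}
h = u_1x_1 + \dots + u_rx_r.
\end{equation}
The $u_i$ define $C$ in $Z$.
By (b), the $x_i$ and $u_i$ together are part of a system of coordinates on
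$S^j$, and $h$ is a non-degenerate quadratic form in them.

Let $Y' = \Bl_C Y$ with exceptional divisor $G$.
Let $Z'$, $S'^k$ $(k \le j)$ and $S'^{j+1}$ be the strict transforms of $Z$,
$S^k$ and $H$.
They are smooth and transversal to $G$; for $S'^{j+1}$ this follows from (a) and
$(\ref{quadric})$.
Thus
\[
Y' = S'^0 \supset \dots \supset S'^{j+1}
\]
is a chain whose last member contains $Z'$.
If $S^k$ was cut out by a section of $N_k$, then $S'^k$ is cut out by a section of
$N_k(-G)$, and $S'^{j+1}$ is cut out by a section of $A(-2G)$.

\subsection{Step 3}

We follow the tests through the blow-up of $C$.

Let $B' = \Bl_{Z'} Y'$, and let $E'$ and $G'$ be the inverse images of $Z'$ and
$G$ in $B'$.
Let $E_C \subset E$ be the inverse image of $C$ in $B$.
Since
\[
I_Z \cdot \cO_{Y'} = \cO_{Y'}(-G) \cdot I_{Z'}, \qquad
I_C \cdot \cO_B = I_{E_C},
\]
both $B'$ and $\Bl_{E_C} B$ are the blow-up of $Y$ along $I_Z I_C$.
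We obtain a commutative diagram
\[
\begin{CD}
B' @>>> B \\
@VVV @VVV \\
Y' @>>> Y
\end{CD}
\]
whose upper arrow is the blow-up of $E_C$, with exceptional divisor $G'$.
The pull-back of $E$ is $E' + G'$, so $E'$ is the strict transform of $E$.
The members of the chain in $B'$ associated to the $S'^k$ are the strict
transforms of $S_B^0, \dots, S_B^j$ and $H_B$.

\begin{Lem}\label{tests}
The morphism $B' \to B$ is adapted to $t$.
The induced test $T' \to B'$ is transversal to the strata of the chain
$S'^0 \supset \dots \supset S'^{j+1}$.
The inverse image in $T'$ of each stratum, regarded as a test of $Y'$, is
transversal to $G$.
\end{Lem}

\begin{proof}
Over $B \setminus E_C$ this follows from (3) and (c).
Let $p \in E_C$, and let $k \le j$ be the largest index with $p \in S_B^k$.
Choose a local equation $e$ of $E$ at $p$, and functions $y_1, \dots, y_k$ such
that $S_B^i = \{y_1 = \dots = y_i = 0\}$ for $i \le k$.
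Extend the functions $u_i$ of $(\ref{quadric})$ to $Y$ and pull them back to $B$.
Then
\[
E_C = \{e = u_1 = \dots = u_r = 0\}.
\]
The morphism
\[
\phi = (e, y_1, \dots, y_k, u_1, \dots, u_r)
\]
to an affine space is smooth at $p$, because $S_B^k \cap E$ is smooth over $Z$.
By (3) and (b), the composite $\phi t$ is smooth at every point of $T$ over $p$.

If $k < j$, then $H_B$ does not contain $p$.
If $k = j$, then $H_B$ is defined in $S_B^j$ by $\sum_i u_i\xi_i$, where
$\xi_i = x_i/e$.
One of the $\xi_i$, say $\xi_1$, is a unit at $p$.
We extend the $\xi_i$ to $B$ and replace $u_1$ by $\sum_i u_i\xi_i$.
This changes neither the ideal generated by the $u_i$ nor the span of their
differentials at $p$, and now
\[
H_B = \{y_1 = \dots = y_j = u_1 = 0\}.
\]

Thus, near $p$, the center $E_C$, the divisor $E$ and the members of the chain
through $p$ are inverse images under $\phi$ of coordinate subspaces.
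Locally, both $B'$ and $T'$ are therefore smooth over the blow-up of the affine
space along $\{e = u_1 = \dots = u_r = 0\}$.
On this blow-up, the exceptional divisor and the strict transforms of the
coordinate hyperplanes have normal crossings.
Each stratum is the inverse image of an intersection of such strict transforms,
and $G'$ is the inverse image of the exceptional divisor.
All the assertions follow.
\end{proof}

\subsection{Step 4}

We replace $Y'$ by a generalized complete intersection.

The center $C$ is empty or has pure dimension $n - r < n$.
Hence Proposition~\ref{blowup} holds for $C \subset Y$.
We apply it with the following tests of $Y'$: the subschemes $Z'$ and $S'^k$ for
$k \le j+1$, the schemes $T'$, and the inverse images of the strata in the $T'$.
They are transversal to $G$ by Step 2 and Lemma~\ref{tests}.
We obtain a model
\[
g: Y_{j+1} \to Y'
\]
of $(Y',G)$ which is adapted to all of them.

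Put $Z_{j+1} = g^{-1}(Z')$.
It is smooth and is mapped birationally onto $Z$.
The $g^{-1}(S'^k)$ form a chain of length $j+1$ whose last member contains
$Z_{j+1}$.
This chain is ambient, because $N_k(-G)$ and $A(-2G)$ pull back to ambient line
bundles.

Since $g$ is transversal to $Z'$, we have
\[
B_{j+1} = B' \times_{Y'} Y_{j+1}, \qquad
T \times_B B_{j+1} = T' \times_{Y'} Y_{j+1}.
\]
This gives (1).
The pull-back of $E$ is the sum of $E_{j+1}$ and the pull-back of $g^*G$, which
gives (2).
By $(\ref{strict})$, the strata in $B_{j+1}$ are the inverse images of those in
$B'$.
Let $U \subset T'$ be the inverse image of a stratum of $B'$.
Then the inverse image of the corresponding stratum of $B_{j+1}$ in the induced
test is $U \times_{Y'} Y_{j+1}$.
It is smooth and birational to $U$, so it has the right codimension by
Lemma~\ref{tests}.
This gives (3) and completes the proof of Lemma~\ref{straighten}.

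\subsection{Step 5}

We finish the proof of Proposition~\ref{blowup}.

We return to the original notation and take the data of Lemma~\ref{straighten}
for $j = c$.
Let $S^0 \supset \dots \supset S^c$ be the chain in $Y_c$, and let $W$ be its
blow-up.
Since $Z_c$ is a union of components of $S^c$, its inverse image $F'$ in $W$ is a
union of components of $F_c$.
Hence $W \to Y_c$ factors through $B_c$, and $E_c$ pulls back to $F'$.

By $(\ref{strict})$, the variety $W$ is also the blow-up of the associated chain
in $B_c$.
By property (3) and Lemma~\ref{chain}~(2), the morphism $W \to B_c$ is adapted to
the induced tests.
Lemma~\ref{chainmodel} gives a model $Y''$ of $(W,F')$ adapted to the tests
induced on $W$.
By (1) and (2), the composite
\[
Y'' \to W \to B_c \to B
\]
is a model of $(B,E)$ adapted to the given tests.

This closes the induction.
Proposition~\ref{blowup} and Lemma~\ref{straighten} are now proved for all $n$.

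\subsection{Step 6}

We prove Theorem~\ref{main}.

Write each of the given line bundles on $X$ as a difference of very ample ones.
These, together with one more very ample line bundle, embed $X$ as a subvariety
of codimension $c \ge 1$ in a product $P$ of projective spaces, in such a way
that the given line bundles extend to $P$.
We apply Lemma~\ref{straighten} to $X \subset P$, with $j = c$ and with no tests.
We obtain a modification $Y_c \to P$, an ambient chain
$S^0 \supset \dots \supset S^c$ in $Y_c$, and a connected component $Z_c$ of $S^c$
which is mapped birationally onto $X$.

The component of $S^k$ containing $Z_c$ is a component of a smooth ambient divisor
in the component of $S^{k-1}$ containing $Z_c$.
By induction on $k$, all these components are generalized complete intersections.
In particular $Z_c$ is one, and the pull-backs of all line bundles on $P$ are
ambient on it.
We take $Y = Z_c$.
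\qed


\section{Applications}

The theorem shows that generalized complete intersections are as complicated as
arbitrary smooth projective varieties.

\begin{Thm}\label{application}
Let $X$ be a smooth projective variety, and let
$\alpha_1, \dots, \alpha_q \in CH^*(X)$.
Then there is a generalized complete intersection $Y$ with a birational morphism
$f: Y \to X$ such that the following hold.

(1) $\pi_1(Y) \cong \pi_1(X)$, and $H^i(Y,\cO_Y) \cong H^i(X,\cO_X)$ for all $i$.

(2) The bounded derived category of coherent sheaves on $X$ is an admissible
subcategory of that on $Y$.

(3) Each $\alpha_i$ is the push-forward of a polynomial with integer coefficients
in the hyperplane classes of the projective spaces.

In particular, the Hodge conjecture holds for all smooth projective varieties if
it holds for generalized complete intersections.
\end{Thm}

\begin{proof}
We may assume that $\alpha_i$ is the class of a subvariety $V_i$ of codimension
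$c_i \ge 1$.
By resolution of singularities, there is a birational morphism $\mu: X' \to X$
from a smooth projective variety on which each $\mu^{-1}(V_i)$ is a Cartier
divisor $D_i$.
The leading term of the Segre class of $V_i$ in $X$ is $[V_i]$, so that
\[
[V_i] = (-1)^{c_i-1} \mu_*(D_i^{c_i})
\]
(\cite{Fulton}~\S\S 4.2, 4.3).
We apply Theorem~\ref{main} to $X'$ and the line bundles $\cO(D_i)$.
Then (3) follows from the projection formula.

The groups in (1) are birational invariants of smooth projective varieties.
We have $Rf_*\cO_Y = \cO_X$, so $Lf^*$ is fully faithful.
It has both adjoints, which gives (2).
Finally, if $\beta$ is a rational Hodge class on $X$ and $f^*\beta$ is algebraic,
then so is $\beta = f_*f^*\beta$.
\end{proof}

The theorem can also be read as a principle of induction in which only smooth
varieties appear.

\begin{Cor}
Let $\mathcal{C}$ be a class of smooth projective varieties which contains the
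point.
Assume that, for each $W \in \mathcal{C}$, the class contains the products
$W \times \bP^N$, the smooth connected divisors in $W$, and the smooth projective
targets of birational morphisms from $W$.
Then $\mathcal{C}$ contains every smooth projective variety.
\end{Cor}

\begin{proof}
By the first two operations, $\mathcal{C}$ contains all generalized complete
intersections.
The third one and Theorem~\ref{main} give the assertion.
\end{proof}

Equations which do not extend to the product of projective spaces cannot be
avoided in Theorem~\ref{main}.

\begin{Prop}\label{ordinary}
There is a smooth projective variety which is not birational to any generalized
complete intersection $Y \subset P$ whose equations $s_1, \dots, s_c$ all extend
to $P$.
\end{Prop}

\begin{proof}
Suppose that the $s_i$ extend.
Then the $L_i$ have non-zero sections on $P$, hence they are globally generated.
Therefore
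\[
\mathcal{Z} = \{(s,p) \in \textstyle\bigoplus_i H^0(P,L_i) \times P \mid
s(p) = 0\}
\]
is a vector bundle over $P$.
Let $U \subset \mathcal{Z}$ be the set of pairs $(s,p)$ such that the zero scheme
of $s$ is smooth of codimension $c$ along its whole connected component through
$p$.
By Ehresmann's theorem, $U$ is open in the classical topology, and the
diffeomorphism type of this component is locally constant on $U$.
By Bertini's theorem, $U$ contains a dense Zariski open subset of $\mathcal{Z}$.
So $U$ is connected.

The variety $Y$ and all its conjugates under automorphisms of the field
$\mathbb{C}$ occur in this family.
Hence they have isomorphic fundamental groups, and the same is true for the
conjugates of any smooth projective variety birational to $Y$.
But Serre \cite{Serre} constructed conjugate smooth projective varieties whose
fundamental groups are not isomorphic.
\end{proof}

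\begin{Rem}\label{K3}
The birational modification cannot be avoided either.
If $Y$ is a generalized complete intersection and $h_1, \dots, h_l$ are the
hyperplane classes, then
\[
c(T_Y) = \prod_{j=1}^l (1+h_j)^{n_j+1} \prod_{i=1}^c (1+c_1(L_i))^{-1}.
\]
So $c_2(Y)$ is a polynomial with integer coefficients in divisor classes.
A K3 surface whose Picard group is generated by a class of square $10$ has
$c_2 = 24$, hence it is not a generalized complete intersection.
\end{Rem}

\begin{Rem}
We pass to a proper component of a zero scheme in Corollary~\ref{separate} and in
Step 6.
We do not know whether Theorem~\ref{main} remains true if all the zero schemes are
required to be connected.
\end{Rem}


\begin{thebibliography}{9}

\bibitem{AAGGL}
L. B. Anderson, F. Apruzzi, X. Gao, J. Gray and S.-J. Lee,
{\em A new construction of Calabi-Yau manifolds: generalized CICYs},
Nuclear Phys. B {\bf 906} (2016), 441--496.

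\bibitem{BH}
P. Berglund and T. H\"ubsch,
{\em On Calabi-Yau generalized complete intersections from Hirzebruch varieties
and novel K3-fibrations},
Adv. Theor. Math. Phys. {\bf 22} (2018), 261--303.

\bibitem{Fulton}
W. Fulton,
{\em Intersection Theory},
second edition, Springer, 1998.

\bibitem{GG}
A. Garbagnati and B. van Geemen,
{\em A remark on generalized complete intersections},
Nuclear Phys. B {\bf 925} (2017), 135--143.

\bibitem{Hironaka}
H. Hironaka,
{\em Smoothing of algebraic cycles of small dimensions},
Amer. J. Math. {\bf 90} (1968), 1--54.

\bibitem{Kleiman}
S. L. Kleiman,
{\em Geometry on Grassmannians and applications to splitting bundles and
smoothing cycles},
Publ. Math. IH\'ES {\bf 36} (1969), 281--297.

\bibitem{KV}
J. Koll\'ar and C. Voisin,
{\em Flat pushforwards of Chern classes and the smoothability of cycles below the
middle dimension},
Ann. of Math. (2) {\bf 200} (2024), 771--797.

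\bibitem{Serre}
J.-P. Serre,
{\em Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes},
C. R. Acad. Sci. Paris {\bf 258} (1964), 4194--4196.

\end{thebibliography}

\end{document}
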